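# Folding the line: a short proof of the semiclassical limit on a Kirchhoff star graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cacciapuoti, Fermi and Posilicano compared the quantum and classical dynamics, wave operators and scattering operators of a Kirchhoff star graph on approximate coherent states. We prove their two main theorems with one folding map, which acts in the same way on the line and on phase space. The proof needs no oscillatory integral estimate, no sine or cosine transform, and no Laplace inversion. We also show that their dynamical estimate needs a convention on its two constants. The convention excludes no state and cannot be weakened.

## 1. Setting and results

We follow [CFP]. Numbering and comments refer to its arXiv version of May 2020.

### Operators

Fix $\hbar,m,\sigma_0>0$ and $n\ge1$. The Hilbert space of the star graph is $L^2(\mathbb R_+;\mathbb C^n)$. Let $\theta$ be the Heaviside function and $e_1=(1,0,\dots,0)$. Let $\Pi$ be the orthogonal projection of $\mathbb C^n$ onto the span of $(1,\dots,1)$, and put
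$$R=2\Pi-1 .$$
The operators $H_K$ and $H_D$ act as $-\frac{\hbar^2}{2m}\frac{d^2}{dx^2}$ on $H^2$ functions. For $H_K$ the vertex conditions are Kirchhoff's: $(1-\Pi)u(0)=0$ and $\Pi u'(0)=0$. For $H_D$ the condition is $u(0)=0$.

For $\xi=(q,p)$ put $q_t=q+pt/m$ and $\xi_t=(q_t,p)$. The free Liouville operator $L_0=-i\frac pm\partial_q$ on $L^2(\mathbb R^2)$ generates the group
$$(V_tf)(\xi)=(e^{itL_0}f)(\xi)=f(\xi_t).$$
The Liouville operators $L_K,L_D$ on $L^2(\mathbb R_+\times\mathbb R;\mathbb C^n)$ are defined in [CFP] by Kreĭn resolvent formulas. We recall these in §3 and deduce that
$$(e^{itL_K}f)(\xi)=\begin{cases}f(\xi_t),&q_t>0,\\ Rf(-\xi_t),&q_t<0.\end{cases}\tag{1}$$
The same formula holds for $L_D$, with $-1$ in place of $R$.

The wave and scattering operators are
$$\Omega^\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH_K/\hbar}e^{-itH_D/\hbar},\qquad S=(\Omega^+)^*\Omega^-,$$
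$$\Omega_{cl}^\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itL_D}e^{-itL_K},\qquad S_{cl}=(\Omega_{cl}^+)^*\Omega_{cl}^- .$$

### States

For $\operatorname{Re}\sigma=\sigma_0$ let
$$\psi_{\sigma,\xi}(x)=\frac{1}{(2\pi\hbar)^{1/4}\sqrt\sigma}\exp\Big(-\frac{(x-q)^2}{4\hbar\sigma_0\sigma}+\frac i\hbar p(x-q)\Big).$$
Let $\Xi_{\sigma,\xi}\in L^2(\mathbb R_+)$, for $q>0$, be a family of unit vectors such that, for some $C_0,\varepsilon>0$,
$$\|\Xi_{\sigma,\xi}-\psi_{\sigma,\xi}\|_{L^2(\mathbb R_+)}\le C_0\,e^{-\varepsilon q^2/(\hbar|\sigma|^2)}.\tag{H}$$
The associated classical state is $\Sigma_{\sigma,x}(\xi)=\Xi_{\sigma,\xi}(x)e_1$. As in [CFP], classical operators act on it by their pointwise formulas in $\xi$, and norms are then taken in $x$.

Formula (1) gives no value at the instant $q_t=0$. If the family is also given at $q=0$, either branch may be used there, and the proof below is unchanged.

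Fix $\xi$ with $q>0$, and put
$$u=\Xi_{\sigma_0,\xi}\,e_1,\qquad \sigma_t=\sigma_0+\frac{it}{2m\sigma_0},\qquad \lambda_t=e^{ip^2t/(2m\hbar)},\qquad s_t=\frac{q_t^2}{\hbar|\sigma_t|^2},$$
$$Y_t(x)=(e^{itL_K}\Sigma_{\sigma_t,x})(\xi),\qquad \mathcal E(t)=\|e^{-itH_K/\hbar}u-\lambda_tY_t\| .$$

### Results

Theorem 1.3 of [CFP] states that
$$\mathcal E(t)\le C_0e^{-\varepsilon s_0}+2C_0e^{-\varepsilon s_t}+\sqrt2\,e^{-s_0/4}.\tag{2}$$
Hypothesis (H) remains true when $C_0$ is increased or $\varepsilon$ is decreased. So for every family one may take
$$C_0\ge 2^{-1/2},\qquad \varepsilon\le \tfrac14 .\tag{3}$$
The constants constructed in [CFP, Lemma 4.2] already satisfy (3).

**Theorem 1 (dynamics).** *For all $C_0,\varepsilon$ satisfying (H) and all $t$,*
$$\mathcal E(t)\le C_0e^{-\varepsilon s_0}+2^{-1/2}e^{-s_0/4}+C_0e^{-\varepsilon s_t}+2^{-1/2}e^{-s_t/4}.\tag{4}$$
*In particular, under (3), inequality (2) holds with $\sqrt2$ improved to $2^{-1/2}$.*

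Convention (3) is not stated in [CFP], but it is needed. In §6 we show that (2) has counterexamples for every other pair $(C_0,\varepsilon)$ for which (H) can be satisfied. Thus Theorem 1 gives (2) in the whole range where it is true as a general statement.

**Theorem 2 (scattering; [CFP, Theorem 1.5]).** *The wave operators exist. For $p\ne0$ and all $C_0,\varepsilon$ satisfying (H),*
$$\big\|\Omega^\pm u-(\Omega^\pm_{cl}\Sigma_{\sigma_0,\cdot})(\xi)\big\|\le\sqrt{\frac2n}\Big(\sqrt2\,C_0e^{-\varepsilon s_0}+e^{-s_0/4}+e^{-\sigma_0^2p^2/\hbar}\Big),$$
*and $(Su)(x)=(S_{cl}\Sigma_{\sigma_0,x})(\xi)$.*

## 2. Previous work and what is new

The only earlier proof of these theorems that I know is in [CFP]. It proceeds as follows.

- The Kirchhoff propagator is obtained by reference to [ACFN].
- The classical group is found by inverting the Laplace transform of its resolvent.
- The quantum wave operators are reduced to those of the Neumann–Dirichlet pair by expanding four products of half-line operators.
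- The Neumann–Dirichlet wave operators are computed in an appendix, by a density argument, rescaling, integration by parts and weighted estimates in two regions.
- The resulting quantum and classical formulas are compared.

The quantum wave operators can also be obtained from larger theories. Weder [W] uses Jost functions. Dereziński and Richard [DR, Proposition 4.13] obtain the Neumann–Dirichlet case from their theory of Hankel transforms.

The tools used here are classical. The first is the method of images; see [FKW] for graphs and [HIIS, §4.1] for an odd–even decomposition on a star. The second is the factorization of the free propagator behind Dollard's scattering into cones [D]. A version for the Kirchhoff star appears in [AIMMU]. Some exact Gaussian solutions for even $n$ are noted in [CFP, §5.2], but are not used in the proofs there.

What is new is the following argument, together with the correction in §6.

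1. One lemma gives all four groups, quantum and classical.
2. A folded Gaussian solves the Kirchhoff equation exactly, for every $n$. Theorem 1 is then the triangle inequality.
3. The Kirchhoff and Dirichlet folds differ by a multiplication operator. This computes both pairs of wave operators at once: $\Omega_{cl}^\pm$ is a function $\omega_\pm(p)$ of the momentum, and $\Omega^\pm$ is $\omega_\pm(-i\hbar\,d/dx)$ followed by the fold.

The complete proof is in §§3–5. It uses only the definitions from [CFP], the spectral theorem, the Fourier transform and the free Schrödinger kernel.

## 3. Folding

Let $X=\mathbb R$ or $X=\mathbb R^2$, and let $X_+$ be the half where the first coordinate is positive. Functions on $X_+$ are always extended by zero. Let $(Jf)(y)=f(-y)$. For a Hermitian $n\times n$ matrix $B$ with $B^2=1$, define the fold
$$T_Bf=(f+BJf)|_{X_+},\qquad f\in L^2(X;\mathbb C^n).$$
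Note that $T_Bv=v$ when $v$ is supported in $X_+$.

**Lemma.** *Let $A$ be a self-adjoint operator on $L^2(X)$ that commutes with $J$, and let it act componentwise. Define*
$$A_Bv=\big(A(v+BJv)\big)|_{X_+}$$
*for those $v\in L^2(X_+;\mathbb C^n)$ with $v+BJv\in\operatorname{dom}A$. Then $A_B$ is self-adjoint, and for every bounded Borel function $\varphi$,*
$$\varphi(A_B)\,T_B=T_B\,\varphi(A).\tag{5}$$
*Moreover, $\|T_Bf\|^2=\frac12\|f+BJf\|^2$.*

*Proof.* The self-adjoint involution $BJ$ commutes with $A$, so its fixed space reduces $A$. Put $Ev=v+BJv$. Then $2^{-1/2}E$ is a unitary map onto that fixed space, and $A_B$ is the pullback of $A$ under this map. Hence $A_B$ is self-adjoint and $E\varphi(A_B)=\varphi(A)E$. Both formulas now follow from $ET_B=1+BJ$, since this operator commutes with $\varphi(A)$. ∎

Write $T=T_R$ and $T_D=T_{-1}$. We check that the four operators of §1 have the form $A_B$.

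**Quantum operators.** Take $A=H_0=-\frac{\hbar^2}{2m}\frac{d^2}{dx^2}$ on $\mathbb R$, and put $U_t=e^{-itH_0/\hbar}$. The function $v+BJv$ lies in $H^2(\mathbb R)$ exactly when
$$v\in H^2(\mathbb R_+),\qquad v(0)=Bv(0),\qquad v'(0)=-Bv'(0).$$
Thus $(H_0)_R=H_K$ and $(H_0)_{-1}=H_D$.

**Classical operators.** Let $\operatorname{Im}z>0$ and $f\in L^2(\mathbb R_+\times\mathbb R;\mathbb C^n)$. Put $g(q,p)=\theta(p)e^{imzq/p}$ and $F=(L_0-z)^{-1}f$. The definitions in [CFP, §3.1, Theorem 3.3 and Remark 3.4] read, for $q>0$,
$$(L_D-z)^{-1}f=F-g\,[F(0,p)+F(0,-p)]=:F_D,$$
$$(L_K-z)^{-1}f=F_D-2g\,\Pi F_D(0^+,p).$$
(In the notation there, $G_z^+=2img/|p|$ and $M_z^+=-im/|p|$.) From $F=i\int_0^\infty e^{izt}V_{-t}f\,dt$ we get
$$F(q,p)=\frac{im}{|p|}\int_0^\infty\theta\big((q-y)p\big)\,e^{imz(q-y)/p}f(y,p)\,dy .$$
For $q>0$ this gives $gF(0,p)=0$ and $gF(0,-p)=JF$. So the two resolvents send $f$ to
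$$F-JF=T_DF\qquad\text{and}\qquad F-JF+2\Pi JF=TF .$$
By (5), these are the resolvents of $(L_0)_{-1}$ and $(L_0)_R$. Hence $L_D=(L_0)_{-1}$ and $L_K=(L_0)_R$. In particular $e^{itL_K}f=TV_tf$, which is (1).

## 4. Proof of Theorem 1

We first record the standard facts about Gaussians. The unitary Fourier transform of $\psi_{\sigma,\xi}$ is
$$(2\hbar\sigma_0^2/\pi)^{1/4}\exp\big(-\hbar\sigma_0\sigma(k-p/\hbar)^2-ikq\big).$$
Multiplying by $e^{-i\hbar tk^2/(2m)}$ shows that
$$U_t\psi_{\sigma_0,\xi}=\lambda_t\psi_{\sigma_t,\xi_t}.$$
In the state $\psi_{\sigma,\xi}$, position and momentum are normally distributed. Their means are $q$ and $p$, and their variances are $\hbar|\sigma|^2$ and $\hbar/(4\sigma_0^2)$. If a normal law has $\text{mean}^2/\text{variance}=s$, its mass on the side of $0$ away from the mean is
$$\tau(s)^2:=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-(y+\sqrt s)^2/2}\,dy\le\tfrac12e^{-s/2}.\tag{6}$$

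Now fold the Gaussian. Since $J\psi_{\sigma,\xi}=\psi_{\sigma,-\xi}$,
$$G_t:=T(\psi_{\sigma_t,\xi_t}e_1)=\psi_{\sigma_t,\xi_t}\,e_1+\psi_{\sigma_t,-\xi_t}\,Re_1\qquad\text{on }\mathbb R_+ .$$
Set $\Xi_{\sigma,\xi}=0$ for $q<0$. Then (1) says that
$$Y_t=\Xi_{\sigma_t,\xi_t}\,e_1+\Xi_{\sigma_t,-\xi_t}\,Re_1,\qquad Y_0=u .$$
Compare the two sums term by term, noting that $|Re_1|=1$. At the centre with positive position, (H) bounds the difference. At the other centre the difference is a Gaussian tail, of norm $\tau(s_t)$. Therefore
$$\|Y_t-G_t\|\le C_0e^{-\varepsilon s_t}+2^{-1/2}e^{-s_t/4}.$$
By (5), $e^{-itH_K/\hbar}G_0=\lambda_tG_t$. Hence
$$e^{-itH_K/\hbar}u-\lambda_tY_t=e^{-itH_K/\hbar}(Y_0-G_0)-\lambda_t(Y_t-G_t),\tag{7}$$
and the triangle inequality gives (4). Under (3), the last term of (4) is at most $C_0e^{-\varepsilon s_t}$. This gives (2) with the improved constant. ∎

## 5. Proof of Theorem 2

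Let $Q$ be multiplication by $1$ on $X_+$ and by $-R=1-2\Pi$ on the other half of $X$. The definition of the folds and $R^2=1$ give
$$T_D=TQ,\qquad T=T_DQ .\tag{8}$$
Put $\omega_\pm(p)=1-2\theta(\mp p)\Pi$ and $P=-i\hbar\,d/dx$.

**Classical wave operators.** For $f$ supported in $q>0$, (5) and (8) give
$$e^{itL_D}e^{-itL_K}f=e^{itL_D}\,T_DQV_{-t}f=T_D\,V_tQV_{-t}f=\big(1-2\theta(-q_t)\Pi\big)f .$$
This converges pointwise for $p\neq0$, and in $L^2$ by dominated convergence. Hence
$$\Omega_{cl}^\pm f=\omega_\pm(p)f .\tag{9}$$

**Quantum wave operators.** In the same way, for $v$ supported in $x>0$,
$$e^{itH_K/\hbar}e^{-itH_D/\hbar}v=e^{itH_K/\hbar}\,TQU_tv=T\,U_t^*QU_t\,v .$$
Expanding the square in the free kernel $(m/2\pi i\hbar t)^{1/2}e^{im(x-y)^2/(2\hbar t)}$ gives $U_t=M_tD_t\mathcal FM_t$. Here $\mathcal F$ is the Fourier transform, and $M_t$, $D_t$ are the unitary operators
$$(M_th)(x)=e^{imx^2/(2\hbar t)}h(x),\qquad (D_th)(x)=\Big(\frac m{i\hbar t}\Big)^{1/2}h\Big(\frac{mx}{\hbar t}\Big).$$
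The operator $M_t$ commutes with $Q$. The dilation $D_t$ preserves the two half-lines if $t>0$ and exchanges them if $t<0$. So
$$U_t^*QU_t=M_t^*\,\omega_\pm(P)\,M_t\qquad\text{for }\pm t>0 .$$
By dominated convergence, $M_t$ and $M_t^*$ tend strongly to $1$ as $|t|\to\infty$. Hence the wave operators exist and
$$\Omega^\pm v=T\,\omega_\pm(P)\,v .\tag{10}$$

**Scattering operators.** We have $\omega_-=\omega_+(1-2\Pi)$. By (9) and (10),
$$\Omega^-=\Omega^+(1-2\Pi),\qquad \Omega^-_{cl}=\Omega_{cl}^+(1-2\Pi).$$
Strong limits of unitary operators are isometries. So $S$ and $S_{cl}$ are both multiplication by the matrix $1-2\Pi$, which proves the last claim of the theorem.

**The estimate.** The function $\omega_\pm(p)u$ is supported in $x>0$, so $T$ fixes it. By (9) and (10), the difference to be estimated is
$$T\big(\omega_\pm(P)-\omega_\pm(p)\big)u=\mp2\operatorname{sgn}(p)\,Th,\qquad h=\theta(-pP)\,\Pi u .$$
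The Fourier transforms of $h$ and $RJh$ are supported on opposite half-lines. These functions are therefore orthogonal, and the Lemma gives $\|Th\|=\|h\|$. Since $|\Pi e_1|=n^{-1/2}$, the norm of the difference equals
$$\frac2{\sqrt n}\,\|\theta(-pP)\Xi_{\sigma_0,\xi}\|_{L^2(\mathbb R)} .$$
Finally,
$$\begin{aligned}\|\theta(-pP)\Xi_{\sigma_0,\xi}\|_{L^2(\mathbb R)}&\le\|\Xi_{\sigma_0,\xi}-\psi_{\sigma_0,\xi}\|_{L^2(\mathbb R)}+\|\theta(-pP)\psi_{\sigma_0,\xi}\|_{L^2(\mathbb R)}\\&\le C_0e^{-\varepsilon s_0}+\tau(s_0)+\tau(4\sigma_0^2p^2/\hbar),\end{aligned}$$
and (6) gives the stated bound. ∎

**Remark.** The same proofs work for any orthogonal projection $\Pi$, that is, for all scale-invariant vertex conditions in the sense of [FKW]. One may also replace $e_1$ by any unit vector $e$. The factor $n^{-1/2}$ in Theorem 2 then becomes $|\Pi e|$.

## 6. Why convention (3) is needed

This section is not used in the proofs above.

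The proof of (2) in [CFP, §4.1] applies (H) at both $\xi_t$ and $-\xi_t$. One of these points has negative position, where the classical state has been extended by zero. At that point (H) becomes $\tau(s_t)\le C_0e^{-\varepsilon s_t}$, which is what (3) guarantees.

One could instead keep both terms of $Y_t$ and assume that both satisfy (H). Then $\|Y_t-G_t\|\le2C_0e^{-\varepsilon s_t}$, and (7) gives (2) for arbitrary $C_0,\varepsilon$. So our proof covers that reading too. With the dynamics (1), however, (3) cannot be dropped.

To see this, fix $s>0$ and $t=1$. Let $p\to-\infty$, with $q=|\sigma_1|\sqrt{\hbar s}-p/m$. Then $q_1>0$ is fixed, $s_1=s$, and $s_0\to\infty$. Let $a,b$ be the restrictions of $\psi_{\sigma_1,\xi_1}$ and $\psi_{\sigma_1,-\xi_1}$ to $\mathbb R_+$. Their norms are
$$\|b\|=\tau:=\tau(s),\qquad \|a\|=\alpha:=\sqrt{1-\tau^2}\in(\tfrac12,1).$$
By (7), uniformly over families satisfying (H),
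$$\mathcal E(1)=\|(\Xi_{\sigma_1,\xi_1}-a)e_1-b\,Re_1\|+o(1).\tag{11}$$
The right side of (2) tends to $2\rho$, where $\rho=C_0e^{-\varepsilon s}$. We will use $\tau(0)=2^{-1/2}$ and $\log\tau(s)\sim-s/4$ as $s\to\infty$.

**Example.** Let $\Xi_{\sigma,\xi}$ be the normalized restriction of $\psi_{\sigma,\xi}$, as in [CFP, Example 4.3]. Since $1-\sqrt{1-\tau^2}\le\tau^2$, (6) shows that (H) holds with $C_0=\varepsilon=\frac12$. Take $n=2$, so that $Re_1\perp e_1$. Then (2) and (11) would give $\tau(s)\le e^{-s/2}$, which is false for large $s$.

**Proposition.** *Suppose that some family satisfies (H) with constants violating (3). Then, for $n=1$ and for all large $n$, some family satisfies (H) with the same constants and violates (2).*

*Proof.* Since (3) fails, we can choose $s>0$ with $\rho<\tau$. By (H), some unit vector lies within $\rho$ of $a$, so $\rho\ge1-\alpha$. Hence there is $\phi\in[0,\arccos\alpha)$ with
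$$1+\alpha^2-2\alpha\cos\phi=\rho^2 .$$
By the Riemann–Lebesgue lemma, $\langle a,b\rangle\to0$. So Gram–Schmidt gives an orthonormal pair $a/\alpha,\ b'$ with $b=\tau b'+o(1)$.

Replace $\Xi_{\sigma_1,\xi_1}$ by the unit vector $(\cos\phi)\,a/\alpha-(\sin\phi)\,b'$. Its distance from $a$ is $\rho$, so (H) still holds. For $n=1$ we have $R=1$, and (11) gives
$$\mathcal E(1)^2-4\rho^2\longrightarrow 6\alpha\cos\phi+2\tau\sin\phi-2-4\alpha^2 .$$
As a function of $\phi\in[0,\arccos\alpha]$, this limit is concave. It equals $2(1-\alpha)(2\alpha-1)>0$ at $0$ and vanishes at $\arccos\alpha$. It is therefore positive at our $\phi$, and (2) fails for large $|p|$.

For large $n$, reverse the sign of $b'$ in the replacement and use $|Re_1+e_1|=2/\sqrt n$. ∎
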